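\documentclass[11pt, reqno, oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\Ca}{\mathcal C}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Goursat's theorem on compact and finely open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a function with a fine complex derivative at every point of a finely open set is
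finely holomorphic. Thus the continuity of the derivative can be dropped from Fuglede's definition.
This follows from a version of the theorems of Goursat and Menshov for an arbitrary compact set
$X\subset\C$: a continuous function that has an approximate complex derivative at every density
point of $X$, outside a set of zero continuous analytic capacity, is a uniform limit of rational
functions with poles off $X$.
\end{abstract}

\maketitle

\section{Introduction}

A function $f$ on a finely open set $U\subset\C$ is called finely holomorphic if the fine limit
\[
f'(x):=\operatorname*{fine\,lim}_{z\to x}\frac{f(z)-f(x)}{z-x}
\]
exists in $\C$ for every $x\in U$, and the function $f'$ is finely continuous. Here ``fine'' refers
to the coarsest topology in which all subharmonic functions are continuous. These functions
give a natural setting for Borel's monogenic functions \cite{Bor}. Their theory was developed by
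Debiard--Gaveau \cite{DG}, Lyons \cite{Ly} and Fuglede \cite{Fu81}; see also \cite{Fu88,FGW}.
On ordinary open sets, Goursat's theorem says that no continuity of the derivative needs to be assumed.
On finely open sets the assumption has remained part of the definition, and we know of no earlier
answer to the question of whether it is needed.

Behind this lies a question about compact sets $X\subset\C$. Let $R(X)$ be the uniform closure on $X$
of the rational functions with poles off $X$. Does a function that is complex differentiable
at each point of $X$ belong to $R(X)$? It is classical that $f\in R(X)$ if $f$ is $C^1$ near $X$ and
$\db f=0$ on $X$. Dales--Davie \cite{DD} obtain the same conclusion for functions with a
continuous complex derivative relative to $X$, under a regularity assumption on $X$; see
Dales--Feinstein \cite{DF} for this class and the approximation problems left open for it.

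On open sets, much less than differentiability everywhere is known to suffice.
Besicovitch \cite{Bes} shows that a continuous function is holomorphic if it is complex differentiable
outside a set of $\sigma$-finite length. Menshov \cite{Me} shows that a continuous function is
holomorphic if it has an \emph{approximate} complex derivative outside a countable set, and
Telyakovskii \cite{Te} replaces continuity by boundedness. We refer to Dolzhenko \cite{Dol} for a survey.

The classical proofs integrate over contours or use the maximum principle. Neither is available on a general
compact set, which may have empty interior. We use instead the following approximation theorem,
according to which the singularities of a continuous function can be pushed into compact subsets
of its set of non-differentiability. Definitions are given in Section \ref{sec:prelis}.

\begin{theorem}\label{thm:plane}
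Let $f\in C_c(\C)$ and $N\subset\C$. Suppose that $f$ is approximately Lipschitz at every point of
$\C\setminus N$ and has an approximate complex derivative at a.e. point of $\C\setminus N$.
Then $f$ is a uniform limit of functions in $C_0(\C)$, each of which is holomorphic outside a compact
subset of $N$.
\end{theorem}

Denote by $\gamma$ the analytic capacity and by $\alpha$ the continuous analytic capacity.
For a compact set $X\subset\C$, let
\begin{equation}\label{eq:X0}
X_0:=\left\{x\in X\colon \lim_{r\to0}\frac{\gamma(B(x,r)\setminus X)}{r}=0\right\}.
\end{equation}
Every point of $X_0$ is a Lebesgue density point of $X$. Our main result requires nothing of $f$,
besides continuity, at the other points.

\begin{theorem}\label{thm:main}
Let $X\subset\C$ be compact, let $f\in C(X)$, and let $E$ be a Borel set with $\alpha(E)=0$.
Suppose that $f$ is approximately Lipschitz at every point of $X_0\setminus E$ and has an approximate
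complex derivative at a.e. point of $X_0$. Then $f\in R(X)$.
\end{theorem}

Both hypotheses hold if $f$ has an approximate complex derivative at every point of $X_0\setminus E$.
In particular, every complex differentiable function on a perfect compact set $X$ belongs to $R(X)$,
with no assumption on the derivative or on the geometry of $X$.
For functions holomorphic in the interior of $X$, the theorem contains those of Mergelyan and
Hartogs--Rosenthal, as well as Tolsa's solution of the inner boundary conjecture \cite{To04}.
It is not an independent proof of these, since we use Vitushkin's criterion and Tolsa's
semiadditivity theorem.

As a consequence, Goursat's theorem holds in the fine topology.

\begin{corollary}\label{cor:fine}
Let $U\subset\C$ be finely open. If $f\colon U\to\C$ has a fine complex derivative at every point
of $U$, then $f$ is finely holomorphic. More generally, it is enough that $f$ be finely continuous
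and have an approximate complex derivative at every point of $U\setminus E$, where $E$ is a Borel set
with $\alpha(E)=0$.
\end{corollary}

On open sets we get a common extension of the theorems of Besicovitch and Menshov,
with the optimal class of exceptional sets.

\begin{corollary}\label{cor:open}
Let $\Om\subset\C$ be open and let $E\subset\Om$ be a Borel set. Then $\alpha(E)=0$ if and only if
every continuous function on $\Om$ that has an approximate complex derivative at each point of
$\Om\setminus E$ is holomorphic.
\end{corollary}

The main new tool is Lemma \ref{lem:cutoff}. A set of small density may meet every circle around
a point, and then no real-valued cutoff function can be made to vary only outside it.
But the Cauchy--Pompeiu formula involves only the $\db$-derivative of the cutoff function, and we
construct complex-valued cutoff functions for which this derivative is as small as we like on such a set.

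\section{Preliminaries}\label{sec:prelis}

We write $B(x,r)$ for an open disk, and $\lambda B$ for the disk concentric with $B$ and $\lambda$ times
as large. The Lebesgue outer measure of $A\subset\C$ is $|A|$, the characteristic function is $\chi_A$,
and $dA$ denotes integration with respect to area. The spaces $C_c(\C)$ and $C_0(\C)$ consist of the
continuous functions that have compact support and that vanish at infinity, respectively.
For $f\in C_0(\C)$ we let $\omega_f(t):=\sup_{|z-w|\le t}|f(z)-f(w)|$.
Unless stated otherwise, $C$ is an absolute constant whose value may change from line to line.

A set $A$ has density zero at $x$ if $|A\cap B(x,r)|/r^2\to0$ as $r\to0$, and $x$ is a density point
of $A$ if $\C\setminus A$ has density zero at $x$.

\begin{definition}
Let $f\colon X\to\C$, and let $x\in X$ be a density point of $X$.
We say that $f$ is \emph{approximately Lipschitz} at $x$ if for some $M<\infty$ the set
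\[
\{z\in X\colon |f(z)-f(x)|>M|z-x|\}
\]
has density zero at $x$. We say that $c\in\C$ is the \emph{approximate complex derivative} of $f$ at $x$
if for every $\eps>0$ the set
\[
\{z\in X\colon |f(z)-f(x)-c(z-x)|>\eps|z-x|\}
\]
has density zero at $x$.
\end{definition}

The second property implies the first. Neither changes if $f$ is extended, or restricted to
a subset that still contains $x$ as a density point.

For a bounded measurable function $u$ with compact support, the Cauchy transform
\[
\Ca u(z):=\frac1\pi\int\frac{u(w)}{z-w}\,dA(w)
\]
belongs to $C_0(\C)$ and satisfies $\db\,\Ca u=u$ in the sense of distributions.
If $u$ is supported in a disk $D$, then by H\"older's inequality
\begin{equation}\label{eq:L3}
\Vert\Ca u\Vert_\infty\le C_D\Vert u\Vert_{L^3},
\end{equation}
where $C_D$ depends only on $D$.

Let $\M$ be the class of those $\varphi\in C_c(\C)$ whose distributional derivative $\db\varphi$
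belongs to $L^\infty$. It contains the compactly supported Lipschitz functions.
By mollifying one factor, we see that $\M$ is closed under products and that the Leibniz rule holds
for $\db$. By Weyl's lemma and Liouville's theorem,
\begin{equation}\label{eq:Pompeiu}
\varphi=\Ca(\db\varphi)\quad\textrm{for all }\varphi\in\M.
\end{equation}
For $\varphi\in\M$ and $f\in C(\C)$, Vitushkin's localization operator is
\[
T_\varphi f:=\varphi f-\Ca(f\,\db\varphi)\in C_0(\C).
\]
It is linear in both $\varphi$ and $f$. The function $T_\varphi f$ is holomorphic outside $\supp\varphi$,
and also on every open set where $f$ is holomorphic. By \eqref{eq:Pompeiu}, we have $T_\varphi1=0$ and
\begin{equation}\label{eq:T Lipschitz}
T_\varphi g=\Ca(\varphi\,\db g)\quad\textrm{for all }g\in\M.
\end{equation}

The analytic capacity of $A\subset\C$ is $\gamma(A):=\sup|g'(\infty)|$, where
$g'(\infty):=\lim_{z\to\infty}zg(z)$ and the supremum is over the functions $g$ that are holomorphic outside
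some compact subset of $A$, with $|g|\le1$ and $g(\infty)=0$.
The continuous analytic capacity $\alpha(A)$ is defined by requiring in addition that $g\in C_0(\C)$.
See \cite[Chapter VIII]{Ga} and \cite{To14} for background.
Sets of $\sigma$-finite length have $\alpha=0$, and for Borel sets we have
\begin{equation}\label{eq:area}
|A|\le4\pi\alpha(A)^2\le4\pi\gamma(A)^2.
\end{equation}
It follows that the points of the set $X_0$ in \eqref{eq:X0} are density points of $X$.
The function $\gamma(B(x,r)\setminus X)$ is increasing in $r$ and lower semicontinuous in $x$,
and so $X_0$ is a Borel set.

We will use two theorems on these capacities. The first is Vitushkin's criterion for an individual
function; see \cite[Chapter IV]{Vi} or \cite[Section VIII.8]{Ga}. The second is due to Tolsa \cite{To04}.

\begin{theorem}\label{thm:Vitushkin}
Let $X\subset\C$ be compact and let $g\in C_0(\C)$. Suppose that there is a function $a(r)$, tending to zero
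as $r\to0$, such that
\[
\left|\int g\,\db\varphi\,dA\right|\le a(r)\,r\,\Vert\db\varphi\Vert_\infty\,\gamma(B\setminus X)
\]
for every $r>0$, every disk $B$ of radius $r$, and every $\varphi\in C^1_c(B)$. Then $g|_X\in R(X)$.
\end{theorem}

\begin{theorem}\label{thm:Tolsa}
For all Borel sets $A_1,A_2\subset\C$, we have $\alpha(A_1\cup A_2)\le C(\alpha(A_1)+\alpha(A_2))$.
\end{theorem}

Finally, we need three facts about the fine topology. Here ``compact'' and ``continuous'' refer to the
Euclidean topology.
\begin{enumerate}
\item[(F1)] Every fine neighborhood of $x$ has $x$ as a density point. This is a standard consequence of
Wiener's criterion.
\item[(F2)] If $f$ is finely continuous on a finely open set $U$, then every point of $U$ has a
compact fine neighborhood $X\subset U$ such that $f|_X$ is continuous. This is the Brelot property;
see \cite{Fu74,Fu81}.
\item[(F3)] If every point of $U$ has a compact fine neighborhood $X\subset U$ with $f|_X\in R(X)$,
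then $f$ is finely holomorphic on $U$. See \cite{Fu81} or \cite[Section 1]{FGW}.
\end{enumerate}

\section{Proof of Theorem \ref{thm:plane}}

We begin by constructing the cutoff functions. Given a nonempty compact set $F\subset\C$, we write
\[
d(z):=\dist(z,F)\quad\textrm{and}\quad W(z):=\{w\in\C\colon |z-w|<d(w)/2\}.
\]
The set $W(z)$ is empty if $z\in F$. By the triangle inequality,
\begin{equation}\label{eq:W}
\tfrac23d(z)<d(w)<2d(z)\quad\textrm{and}\quad|z-w|<d(z)\qquad\textrm{for all }w\in W(z).
\end{equation}

\begin{lemma}\label{lem:cutoff}
Let $H\subset\C\setminus F$ be a measurable set such that
\begin{equation}\label{eq:H small}
|H\cap W(z)|\le d(z)^2/32\quad\textrm{for all }z\in\C\setminus F.
\end{equation}
Then for every $\delta>0$ there exists $\psi\in\M$, equal to $1$ in a neighborhood of $F$, such that
\begin{equation}\label{eq:cutoff bounds}
|\psi|\le\frac{C\delta}{\delta+d},\qquad
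|\db\psi|\le\frac{C\delta}{(\delta+d)^2}\ \textrm{ a.e.},\qquad
|\db\psi|\le\delta\ \textrm{ a.e. in }H.
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta(\zeta):=\min\{1,\max\{0,2-4|\zeta|\}\}$. Then $\eta=1$ for $|\zeta|\le1/4$, $\eta=0$ for
$|\zeta|\ge1/2$, and $|\db\eta|\le2$. For a bounded measurable function $u$ with compact support in
$\C\setminus F$, define
\begin{align*}
Pu(z)&:=\frac1\pi\int\eta\Big(\frac{z-w}{d(w)}\Big)\frac{u(w)}{z-w}\,dA(w),\\
Qu(z)&:=\frac1\pi\int(\db\eta)\Big(\frac{z-w}{d(w)}\Big)\frac{u(w)}{d(w)(z-w)}\,dA(w).
\end{align*}
Only the points $w\in W(z)$ contribute to these integrals. Hence by \eqref{eq:W}, both $Pu$ and $Qu$ have
compact support in $\C\setminus F$. The kernel of $Q$ is bounded by $8/(\pi d(w)^2)\le3/d(w)^2$.
The kernel of $P-\Ca$ is bounded and continuous for $w\in\supp u$, and so $Pu$ is continuous.
Differentiating the kernel of $P$ with respect to $\bar z$ and using Fubini's theorem, we get
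\begin{equation}\label{eq:parametrix}
\db Pu=u+Qu
\end{equation}
in the sense of distributions. In particular, $Pu\in\M$.

Consider the weight $\sigma:=\delta/(\delta+d)^2$ and the norm
$\Vert u\Vert_\sigma:=\Vert u/\sigma\Vert_{L^\infty}$.
By \eqref{eq:W}, we have $\sigma(w)\le\frac94\sigma(z)$ for $w\in W(z)$. Thus
\begin{equation}\label{eq:P bound}
|Pu(z)|\le\frac94\Vert u\Vert_\sigma\,\sigma(z)\,\frac1\pi\int_{B(z,d(z))}\frac{dA(w)}{|z-w|}
\le\frac92\Vert u\Vert_\sigma\frac{\delta}{\delta+d(z)}.
\end{equation}
If $u$ vanishes outside $H$, then by \eqref{eq:W} and \eqref{eq:H small}, for $z\notin F$ we have
\begin{equation}\label{eq:Q bound}
|Qu(z)|\le3\cdot\frac{9}{4d(z)^2}\cdot\frac94\Vert u\Vert_\sigma\,\sigma(z)\,|H\cap W(z)|
\le\frac12\Vert u\Vert_\sigma\,\sigma(z).
\end{equation}

Now start from the ordinary cutoff function $\psi_0:=\min\{1,\max\{0,2-d/\delta\}\}$.
It satisfies $|\psi_0|\le3\delta/(\delta+d)$. Its derivative $\db\psi_0$ is supported in
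$\{\delta\le d\le2\delta\}$, and $\Vert\db\psi_0\Vert_\sigma\le5$. Define
\[
u_0:=\chi_H\,\db\psi_0\quad\textrm{and}\quad u_{j+1}:=-\chi_H\,Qu_j,\quad j=0,1,\ldots.
\]
Each $u_j$ has compact support in $\C\setminus F$, and by \eqref{eq:Q bound} we have
$\Vert u_j\Vert_\sigma\le5\cdot2^{-j}$ and $\Vert Qu_j\Vert_\sigma\le5\cdot2^{-j-1}$. For $n\in\N$, let
\[
\psi:=\psi_0-\sum_{j=0}^{n-1}Pu_j.
\]
Then $\psi\in\M$, and $\psi=1$ in a neighborhood of $F$. The first two bounds in \eqref{eq:cutoff bounds}
follow from \eqref{eq:P bound} and \eqref{eq:parametrix}, with a constant independent of $n$.
Almost everywhere in $H$, we have by \eqref{eq:parametrix} that
\[
\db\psi=u_0-\sum_{j=0}^{n-1}(u_j-u_{j+1})=u_n.
\]
Since $|u_n|\le5\cdot2^{-n}/\delta$ a.e., the third bound holds when $n$ is large enough.
\end{proof}

Next we show that if $f$ is approximately Lipschitz uniformly on $F$, then the part of $\db f$ near $F$
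is determined by $f|_F$. The use of cutoff functions depending on the distance to $F$ goes back to the
mollifier of Ahlfors, see \cite{Bers}. Lemma \ref{lem:cutoff} lets us apply it without a pointwise bound.

\begin{lemma}\label{lem:one step}
Let $f\in C_c(\C)$ and $k\in\N$. Let $F$ be a nonempty compact set such that every $x\in F$ satisfies
\begin{equation}\label{eq:Fk}
|\{w\in B(x,r)\colon|f(w)-f(x)|>kr\}|\le r^2/128\quad\textrm{for all }r>0.
\end{equation}
Then there is a compactly supported Lipschitz function $g$ on $\C$ with $g=f$ on $F$.
Moreover, there are functions $\psi_\delta\in\M$, $0<\delta\le1$, each equal to $1$ in a neighborhood of $F$,
such that for every $\varphi\in\M$,
\[
T_{\varphi\psi_\delta}f\to\Ca(\varphi\chi_F\,\db g)\quad\textrm{uniformly on $\C$ as }\delta\to0.
\]
\end{lemma}

\begin{proof}
Let $x,y\in F$ be distinct, and let $r:=2|x-y|$. The set $B(x,r)\cap B(y,r)$ has area at least $\pi r^2/4$.
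By \eqref{eq:Fk}, it contains a point $w$ with $|f(w)-f(x)|\le kr$ and $|f(w)-f(y)|\le kr$.
Hence $f|_F$ is $4k$-Lipschitz. We extend it to a compactly supported function $g$ that is $L$-Lipschitz
for some $L<\infty$. Define
\[
h:=f-g,\qquad M:=3(k+L),\qquad H:=\{w\in\C\setminus F\colon|h(w)|>Md(w)\}.
\]

To check \eqref{eq:H small}, let $z\notin F$, let $x\in F$ be a point nearest to $z$, and let $r:=2d(z)$.
If $w\in H\cap W(z)$, then by \eqref{eq:W} we have $w\in B(x,r)$ and $d(w)>r/3$. Since $h(x)=0$, we get
\[
|f(w)-f(x)|\ge|h(w)|-|g(w)-g(x)|>Mr/3-Lr=kr.
\]
Thus $|H\cap W(z)|\le r^2/128=d(z)^2/32$ by \eqref{eq:Fk}.

Let $\psi_\delta$ be the function given by Lemma \ref{lem:cutoff}. By \eqref{eq:T Lipschitz} and the
Leibniz rule,
\begin{equation}\label{eq:four terms}
T_{\varphi\psi_\delta}f=\Ca(\varphi\psi_\delta\,\db g)+\varphi\psi_\delta h
-\Ca(\psi_\delta h\,\db\varphi)-\Ca(\varphi h\,\db\psi_\delta).
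\end{equation}
All of the Cauchy transforms here are taken of functions supported in $\supp\varphi$, so that
\eqref{eq:L3} applies with a fixed disk. The functions $\psi_\delta$ are uniformly bounded and converge
pointwise to $\chi_F$. Hence the first term converges uniformly to $\Ca(\varphi\chi_F\,\db g)$.
Since $h=0$ on $F$, the first bound in \eqref{eq:cutoff bounds} gives
\[
\Vert\psi_\delta h\Vert_\infty\le C\omega_h(\sqrt\delta)+C\sqrt\delta\,\Vert h\Vert_\infty\to0,
\]
and so the second and third terms tend to zero uniformly.
For the last term, we use the second bound in \eqref{eq:cutoff bounds} outside $H$ and the third one in $H$,
and obtain
\[
|h\,\db\psi_\delta|\le CM\frac{\delta d}{(\delta+d)^2}+\delta\Vert h\Vert_\infty\quad\textrm{a.e.}
\]
The right-hand side is uniformly bounded and tends to zero at every point.
By dominated convergence and \eqref{eq:L3}, the last term in \eqref{eq:four terms} also tends to zero uniformly.
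\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Choose a compactly supported Lipschitz function $\varphi_0$ that equals $1$ in a neighborhood of $\supp f$.
Then $T_{\varphi_0}f=f$. For $k\in\N$, let $F_k$ be the set of points $x\in\supp\varphi_0$ that satisfy
\eqref{eq:Fk}. By Fatou's lemma and the continuity of $f$, the set $F_k$ is compact. We have
\begin{equation}\label{eq:Fk cover}
\supp\varphi_0\setminus N\subset\bigcup_{k=1}^\infty F_k.
\end{equation}
Indeed, if $f$ is approximately Lipschitz at $x$ with constant $M$, then the inequality in \eqref{eq:Fk}
holds for all $k\ge M$ and all $r$ less than some $r_0>0$. It holds trivially for $r\ge r_0$ if also
$kr_0\ge2\Vert f\Vert_\infty$.

If $F_k\neq\emptyset$, let $g_k$ be the Lipschitz function given by Lemma \ref{lem:one step}, and otherwise
let $g_k:=0$. Let $Z_k$ be the set of density points of $F_k$ at which $g_k$ is differentiable in the real sense
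and $\db g_k\neq0$. At a point of $Z_k$ the function $f$ has no approximate complex derivative. Otherwise
$g_k$ would have one as well, and its differential would be complex linear.
Thus by assumption $|Z_k\setminus N|=0$. It follows that $Z_k\cap N$ is measurable and that
\begin{equation}\label{eq:Zk}
\chi_{F_k}\,\db g_k=\chi_{Z_k\cap N}\,\db g_k\quad\textrm{a.e.}
\end{equation}

Fix $\eps>0$. Suppose that $\varphi_{k-1}\in\M$ has been defined.
By \eqref{eq:Zk}, \eqref{eq:L3}, and the inner regularity of the Lebesgue measure, there is a compact set
\[
Y_k\subset Z_k\cap N\cap\supp\varphi_{k-1}
\]
such that $b_k:=\Ca(\varphi_{k-1}\chi_{Y_k}\,\db g_k)$ differs from $\Ca(\varphi_{k-1}\chi_{F_k}\,\db g_k)$
by less than $2^{-k-1}\eps$ in the uniform norm.
By Lemma \ref{lem:one step}, we then find $\psi_k\in\M$ that equals $1$ in a neighborhood of $F_k$ and satisfies
\begin{equation}\label{eq:step}
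\Vert T_{\varphi_{k-1}\psi_k}f-b_k\Vert_\infty<2^{-k}\eps.
\end{equation}
If $F_k=\emptyset$, we take $\psi_k:=0$. Let $\varphi_k:=\varphi_{k-1}(1-\psi_k)\in\M$, so that
\begin{equation}\label{eq:supports}
\supp\varphi_k\subset\supp\varphi_{k-1}\setminus F_k.
\end{equation}

Now define
\[
f_k:=T_{\varphi_k}f+b_1+\ldots+b_k\in C_0(\C),\quad k=0,1,\ldots.
\]
Then $f_0=f$ and $f_k-f_{k-1}=b_k-T_{\varphi_{k-1}\psi_k}f$. By \eqref{eq:step}, the sequence converges
uniformly to a function $f_\infty\in C_0(\C)$ with $\Vert f-f_\infty\Vert_\infty\le\eps$.
Each $f_k$ is holomorphic outside the compact set
\[
S_k:=\supp\varphi_k\cup Y_1\cup\ldots\cup Y_k.
\]
These sets decrease, because $Y_{k+1}\subset\supp\varphi_k$. Hence $f_\infty$ is holomorphic outside the
compact set $S:=\bigcap_kS_k$. A point of $S$ belongs either to some $Y_k$, or to $\supp\varphi_k$ for all $k$.
In the first case it lies in $N$ by the choice of $Y_k$, and in the second case by \eqref{eq:supports} and
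\eqref{eq:Fk cover}. Thus $S\subset N$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

By Theorem \ref{thm:plane}, we only need to handle functions whose singularities lie in
$(\C\setminus X_0)\cup E$. At a point outside $X_0$, the complement of $X$ is known to be large only along
some sequence of scales. We deal with this by duality.

Let $\mu$ be a complex Borel measure on $X$ that annihilates $R(X)$. Define
\[
v(z):=\int\frac{d\mu(w)}{w-z}\quad\textrm{and}\quad d\rho:=d|\mu|+e^{-|z|^2}\,dA.
\]
Then $\rho$ is a finite positive measure. The function $v$ is defined a.e., is locally integrable, and vanishes
outside $X$. By \eqref{eq:Pompeiu} and Fubini's theorem, we have
\begin{equation}\label{eq:duality}
\int u\,d\mu=\frac1\pi\int v\,\db u\,dA
\end{equation}
for every compactly supported Lipschitz function $u$. Since $\mu$ and $v$ are supported in $X$, the same
holds for every locally Lipschitz $u$.

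The next lemma combines Vitushkin's matching of Laurent coefficients \cite{Vi} with a choice of doubling disks,
a standard device for non-doubling measures \cite{To14}.

\begin{lemma}\label{lem:scales}
For every $x\in\C\setminus X_0$ there is a constant $C_x<\infty$ such that
\[
\rho(B(x,4R))\le64\rho(B(x,R))\quad\textrm{and}\quad
\int_{B(x,4R)}|v|\,dA\le C_xR\,\rho(B(x,R))
\]
for some arbitrarily small $R>0$.
\end{lemma}

\begin{proof}
We write the proof for $x=0$, and use about $\rho$ only that it is finite, dominates $|\mu|$, and that
$m(t):=\rho(B(x,t))\ge ct^2$ for $0<t\le1$ and some $c>0$.
There exist $0<\kappa<1$ and arbitrarily small $0<r<1$ with $\gamma(B(0,r)\setminus X)>\kappa r$.
In this proof, $C$ may depend on $\kappa$.

Given such $r$, choose $R\ge r$ at which $m(t)/t^{5/2}$ is at least half of its supremum over $t\ge r$. Then
\begin{equation}\label{eq:growth}
m(t)\le2(t/R)^{5/2}m(R)\quad\textrm{for all }t\ge r.
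\end{equation}
The choice $t=4R$ gives the first claim. The choice $t=r$ gives $R^{5/2}\le2c^{-1}\rho(\C)r^{1/2}$,
and so $R\to0$ as $r\to0$.

There is a function $q$, holomorphic outside a compact subset of $B(0,r)\setminus X$, with
$|q|\le1/(\kappa r)$ and
\[
q(w)=\frac1w+\frac b{w^2}+\ldots\quad\textrm{for }|w|\ge r.
\]
By the maximum principle, $|wq(w)|\le1/\kappa$ for $|w|\ge r$. Thus $|q(w)|\le C/(r+|w|)$ wherever $q$ is
defined. By the Cauchy estimates we have $|b|\le Cr$, and for $|w|\ge2r$,
\[
\left|q(w)-\frac1w-\frac b{w^2}\right|\le\frac{Cr^2}{|w|^3}
\quad\textrm{and}\quad
\left|q(w)^2-\frac1{w^2}\right|\le\frac{Cr}{|w|^3}.
\]
For $|z|<4R$, let $q_z:=q+(z-b)q^2$. The above estimates give, for $w\in X$,
\[
\left|\frac1{w-z}-q_z(w)\right|\le\frac{CR^2}{|w|^3}\ \textrm{ if }|w|\ge8R,
\qquad
|q_z(w)|\le\frac{CR}{(r+|w|)^2}\ \textrm{ if }|w|<8R.
\]
The function $q_z$ is holomorphic near $X$, and so $\int q_z\,d\mu=0$ by Runge's theorem.
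Hence for a.e. $z\in B(0,4R)$,
\begin{equation}\label{eq:v bound}
|v(z)|\le\int_{|w|<8R}\frac{d\rho(w)}{|w-z|}+CR\int_{|w|<8R}\frac{d\rho(w)}{(r+|w|)^2}
+CR^2\int_{|w|\ge8R}\frac{d\rho(w)}{|w|^3}.
\end{equation}
We split the last two integrals into dyadic annuli. By \eqref{eq:growth}, the corresponding terms are at most
\[
CR\sum_{j\ge0,\ 2^jr<16R}\frac{m(2^jr)}{(2^jr)^2}\le C\frac{m(R)}R
\quad\textrm{and}\quad
CR^2\sum_{j\ge1}\frac{m(2^jR)}{(2^jR)^3}\le C\frac{m(R)}R.
\]
The integral of the first term in \eqref{eq:v bound} over $z\in B(0,4R)$ is at most $8\pi R\,m(8R)\le CR\,m(R)$.
Integrating \eqref{eq:v bound}, we get the second claim.
\end{proof}

\begin{lemma}\label{lem:thick}
Let $X\subset\C$ be compact, and let $g\in C_0(\C)$ be holomorphic outside a compact set $S$ with
$S\cap X_0=\emptyset$. Then $g|_X\in R(X)$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, it is enough to show that $\int g\,d\mu=0$ for every $\mu$ as above.
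We can assume that $S\neq\emptyset$. Fix $\eps>0$. For each $x\in S$, choose a radius $R_x$ as in
Lemma \ref{lem:scales}, so small that
\[
(64+C_x)\,\omega_g(4R_x)<\eps.
\]
By compactness and the Vitali covering lemma, among the disks $B(x,R_x)$ we find pairwise disjoint disks
$B_j=B(x_j,R_j)$, $j=1,\ldots,n$, such that $R_1\ge\ldots\ge R_n$ and the disks $3B_j$ cover $S$.

We use a partition of unity of Harvey--Polking type \cite{HP}.
Let $0\le\theta_j\le1$ be a $1/R_j$-Lipschitz function that equals $1$ in $3B_j$ and $0$ outside $4B_j$. Define
\[
\Theta_0:=0,\qquad\Theta_j:=\max\{\theta_1,\ldots,\theta_j\},\qquad\varphi_j:=\Theta_j-\Theta_{j-1}.
\]
Then $0\le\varphi_j\le1$, and $\varphi_j=0$ outside $4B_j$. Since the radii decrease, $\varphi_j$ is
$2/R_j$-Lipschitz, and so $|\db\varphi_j|\le1/R_j$ a.e.

We have $\Theta_n=1$ in a neighborhood of $S$. Thus $(1-\Theta_n)g$ is locally Lipschitz, and its
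$\db$-derivative is $-g\,\db\Theta_n$. Applying \eqref{eq:duality} first to this function and then to each
$\varphi_j$, we get
\begin{align*}
\int g\,d\mu
&=\int g\,\Theta_n\,d\mu-\frac1\pi\int g\,v\,\db\Theta_n\,dA\\
&=\sum_{j=1}^n\left(\int(g-g(x_j))\varphi_j\,d\mu-\frac1\pi\int(g-g(x_j))\,v\,\db\varphi_j\,dA\right).
\end{align*}
By Lemma \ref{lem:scales}, it follows that
\[
\left|\int g\,d\mu\right|
\le\sum_{j=1}^n\omega_g(4R_j)\left(\rho(4B_j)+\frac1{R_j}\int_{4B_j}|v|\,dA\right)
\le\eps\sum_{j=1}^n\rho(B_j)\le\eps\rho(\C).
\]
Since $\eps>0$ was arbitrary, $\int g\,d\mu=0$.
\end{proof}

To include the exceptional set $E$, we turn this into an inequality between capacities.

\begin{lemma}\label{lem:capacities}
For every compact set $X\subset\C$ and every disk $B$, we have $\alpha(B\setminus X_0)\le\gamma(B\setminus X)$.
\end{lemma}

\begin{proof}
Let $g\in C_0(\C)$ be holomorphic outside a compact set $S\subset B\setminus X_0$, with $|g|\le1$.
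Consider the compact set $Y:=\overline{4B}\setminus(B\setminus X)$. Since $Y\cap B=X\cap B$, we have
$S\cap Y_0=\emptyset$. Let $\eps>0$. By Lemma \ref{lem:thick}, there is a rational function $q$ with poles off
$Y$ such that $|q-g|<\eps$ on $Y$.

Write $q=q_1+q_2$, where $q_1$ is the sum of the principal parts of $q$ at its poles in $B\setminus X$.
Then $q_2$ is holomorphic near $\overline{4B}$, while $q_1$ and $g$ are holomorphic outside $B$ and vanish at
infinity. Therefore
\[
q_2(z)=\frac1{2\pi i}\int_{\partial(4B)}\frac{q(\zeta)-g(\zeta)}{\zeta-z}\,d\zeta,\quad z\in4B,
\]
and
\begin{equation}\label{eq:derivatives}
q_1'(\infty)-g'(\infty)=\frac1{2\pi i}\int_{\partial(4B)}(q-g)\,d\zeta.
\end{equation}
The first formula gives $|q_2|\le2\eps$ in $\overline{2B}$. Thus $|q_1|\le1+3\eps$ in $Y\cap\overline{2B}$, and
by the maximum principle also outside $2B$. The set where $|q_1|\ge1+4\eps$, with the poles included, is therefore
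a compact subset of $B\setminus X$. Hence $|q_1'(\infty)|\le(1+4\eps)\gamma(B\setminus X)$.
Using \eqref{eq:derivatives} and letting $\eps\to0$, we obtain $|g'(\infty)|\le\gamma(B\setminus X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Extend $f$ to a function in $C_c(\C)$. Since the points of $X_0$ are density points of $X$, the extension
satisfies the assumptions of Theorem \ref{thm:plane} with
\[
N:=(\C\setminus X_0)\cup E.
\]
Thus it is enough to show that $g|_X\in R(X)$ whenever $g\in C_0(\C)$ is holomorphic outside a compact set
$S\subset N$.

Let $B=B(x,r)$ be a disk. The set $S\cap B$ is contained in the union of the Borel sets $B\setminus X_0$ and $E$.
By Theorem \ref{thm:Tolsa} and Lemma \ref{lem:capacities},
\begin{equation}\label{eq:S capacity}
\alpha(S\cap B)\le C\big(\alpha(B\setminus X_0)+\alpha(E)\big)\le C\gamma(B\setminus X).
\end{equation}
Let $\varphi\in C_c^1(B)$. The function $G:=T_\varphi g=T_\varphi(g-g(x))$ belongs to $C_0(\C)$ and is holomorphic
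outside $S\cap\supp\varphi$. For $u$ supported in $B$ we have $\Vert\Ca u\Vert_\infty\le2r\Vert u\Vert_\infty$,
and in particular $\Vert\varphi\Vert_\infty\le2r\Vert\db\varphi\Vert_\infty$ by \eqref{eq:Pompeiu}. Hence
\[
\Vert G\Vert_\infty\le4r\,\omega_g(r)\Vert\db\varphi\Vert_\infty,
\quad\textrm{while}\quad
G'(\infty)=-\frac1\pi\int g\,\db\varphi\,dA.
\]
By the definition of $\alpha$ and by \eqref{eq:S capacity}, we get
\[
\left|\int g\,\db\varphi\,dA\right|\le\pi\Vert G\Vert_\infty\,\alpha(S\cap B)
\le C\omega_g(r)\,r\,\Vert\db\varphi\Vert_\infty\,\gamma(B\setminus X).
\]
Now $g|_X\in R(X)$ by Theorem \ref{thm:Vitushkin}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fine}]
Suppose that $f$ has a fine complex derivative at $x$. Then $f$ is finely continuous at $x$, and for every
$\eps>0$ the inequality
\[
|f(z)-f(x)-f'(x)(z-x)|\le\eps|z-x|
\]
holds in a fine neighborhood of $x$. By (F1), $f'(x)$ is also the approximate complex derivative.
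Thus it is enough to prove the second statement.

By (F2), every point of $U$ has a compact fine neighborhood $X\subset U$ such that $f|_X$ is continuous.
The points of $X_0$ are density points of $X$, and so $f|_X$ has an approximate complex derivative at every point
of $X_0\setminus E$. By \eqref{eq:area} we have $|E|=0$. Hence $f|_X\in R(X)$ by Theorem \ref{thm:main}, and
$f$ is finely holomorphic by (F3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:open}]
If $\alpha(E)=0$, then $|E|=0$, and Theorem \ref{thm:main} applies on every closed disk contained in $\Om$.
The function is thus a locally uniform limit of holomorphic functions.
If $\alpha(E)>0$, there is a nonconstant $g\in C_0(\C)$ that is holomorphic outside a compact subset of $E$.
By Liouville's theorem, $g$ is not holomorphic in $\Om$.
\end{proof}

We end with two questions that our method does not settle.
Telyakovskii \cite{Te} needs only boundedness in Menshov's theorem, whereas we used continuity to make the sets
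$F_k$ closed and to estimate the terms in \eqref{eq:four terms}. If a bounded measurable function on $X$ has an
approximate complex derivative at every point of $X_0$, is it a weak-$*$ limit of rational functions with respect
to area on $X$?

Secondly, is there an analog of Corollary \ref{cor:fine} for the finely monogenic functions of Clifford analysis
\cite{La}? The proof of Theorem \ref{thm:plane} rests on the Leibniz rule for $\db$ with complex-valued
multipliers, and this rule has no direct counterpart for the Dirac operator in higher dimensions.

\end{document}
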